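\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Limiting Spectra of Markov Chains with Many Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous-time Markov chains whose number of states tends to infinity, with no restrictions on the transition rates. We find all the possible limiting distributions of their eigenvalues, when the argument of an eigenvalue is recorded exactly and its modulus is recorded on a logarithmic scale. A distribution occurs if and only if, at each time scale, the law of the argument is dominated in convex order by the uniform law on $(-\pi/2,\pi/2)$. We also show that the largest number of conjugate pairs of eigenvalues that a chain with $d$ states can have within an angle $\theta\le\pi/4$ of the imaginary axis is $2\theta d/\pi+O(\sqrt d\ln d)$. These results answer, for large chains, a form of Kolmogorov's eigenvalue problem that concerns the entire spectrum.
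\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J27, 15A18, 15B51.}
\\

{Keywords: Markov Generators, Inverse Eigenvalue Problem, Time Scales, Trace Chains.}

\section{Introduction.} \label{intro}

This paper is concerned with the eigenvalues of large Markov chains whose transition rates may have very different orders of magnitude. Let $-A$ be the generator of an irreducible chain with $d$ states. Each of the $d-1$ non-zero eigenvalues $\lambda$ of $A$ describes a mode of relaxation. The time scale of the mode is $1/|\lambda|$, and its \emph{damping angle}
\[
\delta(\lambda)=\frac{\pi}{2}-|\arg\lambda|\in(0,\pi/2]
\]
measures how quickly it decays compared to its period of oscillation. Modes with small damping angles are the ones that allow a stochastic system to serve as a clock.

Let us first recall the situation for one eigenvalue. Kolmogorov asked which complex numbers are eigenvalues of stochastic matrices of a given size. The question was answered by Dmitriev and Dynkin \cite{DD} and Karpelevich \cite{Kar}. For generators, the only restriction is $\delta(\lambda)\ge\pi/d$. Describing the entire spectrum amounts to the nonnegative inverse eigenvalue problem, which is open for $d\ge5$ (see \cite{JMPP}). The theorem of Boyle and Handelman \cite{BH} solves that problem if arbitrarily many eigenvalues may be appended to the list, and thus does not say what can be done with a given number of states.

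A restriction involving all the damping angles at once was recently found by Baumann and Linnhoff-Popien \cite{BL}. It can be written as
\begin{equation}\label{global}
\sum_{\lambda\ne0}(\varphi-\delta(\lambda))_+\le\frac{\varphi^2}{\pi}\,(d-1),\qquad 0\le\varphi\le\pi/2.
\end{equation}
Consequently, there are at most $2\theta(d-1)/\pi$ conjugate pairs with $\delta(\lambda)<\theta$. For each integer $s\ge2$, they also constructed chains of nested cycles that have, asymptotically, one pair with damping angle close to $\pi/(2s)$ for every $s$ states. This determines the maximal density of pairs for $\theta>\pi/4$, in the limits $\theta\downarrow\pi/(2s)$, and to leading order as $\theta\downarrow0$. For the other values of $\theta$, the two bounds differ.

Here we determine this density for every $\theta$. More generally, we find all the limiting joint distributions of the time scale and the damping angle. (For zeros of polynomials with positive coefficients, a problem of this type was solved in \cite{BE}.) The answer has two parts.

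First, \eqref{global} is asymptotically the only restriction on the angles. To show this, we use chains with geometrically decreasing rates and returns to the initial state, as in \cite{BL}. Instead of placing a return after every $s$ states, we allow returns from all the states and modulate their probabilities by a trigonometric polynomial with very small coefficients. The frequencies then determine the number of eigenvalues near each ray, and the logarithms of the coefficients determine the rays. The condition that the coefficients be small turns out to be exactly \eqref{global}.

Second, once the moduli are taken into account, \eqref{global} is no longer sufficient: it has to hold at each time scale separately. For a fixed number of states, this is suggested by the theory of metastability, where a chain with rare transitions is described by a hierarchy of smaller chains, one for each time scale (\cite{LX}, \cite{FK}). The difficulty in our case is that $d$ may be much larger than the ratio of the time scales, there need not be any gaps between the scales, and the eigenvalues of large non-normal matrices are unstable under perturbations. We therefore compare the chain with the levels of a hierarchy through their quadratic forms, with errors that are a small fraction of $d$.

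The results are stated in Section~\ref{results} and illustrated in Section~\ref{examples}. Section~\ref{phases} recalls the facts about quadratic forms that lead to \eqref{global}. The hierarchy is built in Section~\ref{hier}, and is used in Section~\ref{local} to localize \eqref{global}. The chains with prescribed angles are constructed in Section~\ref{construction}. The proofs are completed in Section~\ref{final}.

\section{Notation and formulation of the main results.} \label{results}

For $d\ge2$, let $\mathcal A_d$ be the set of $d\times d$ matrices $A$ such that $-A$ generates an irreducible continuous-time Markov chain. Eigenvalues are counted with algebraic multiplicity. For $A\in\mathcal A_d$, let $\mu_A$ be the empirical distribution of $\delta(\lambda)$ over the $d-1$ non-zero eigenvalues. For $L>0$, let $\nu_{A,L}$ be the empirical distribution of the corresponding points
\[
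\bigl(L^{-1}\ln|\lambda|,\ \delta(\lambda)\bigr)\in\mathbb R\times[0,\pi/2].
\]
Let $\mathcal K$ be the set of probability measures $\mu$ on $[0,\pi/2]$ such that
\[
\int(\varphi-\delta)_+\,\mu(d\delta)\le\frac{\varphi^2}{\pi}\qquad\text{for all } 0\le\varphi\le\pi/2.
\]
Equality holds for the uniform distribution, and \eqref{global} says that $\mu_A\in\mathcal K$. If $D$ is the nondecreasing quantile function of $\mu$, then the integral above equals $\max_{0\le t\le1}(t\varphi-\int_0^tD)$. Hence $\mu\in\mathcal K$ if and only if
\begin{equation}\label{quantile}
\int_0^tD(u)\,du\ge\frac{\pi t^2}{4},\qquad 0\le t\le1.
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $L_d\to\infty$, at an arbitrary rate, and let $\nu$ be a probability measure on $\mathbb R\times[0,\pi/2]$. There exist $A_d\in\mathcal A_d$ with $\nu_{A_d,L_d}\to\nu$ weakly if and only if
\begin{equation}\label{condition}
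\int_{B\times[0,\pi/2]}(\varphi-\delta)_+\,d\nu\le\frac{\varphi^2}{\pi}\,\nu(B\times[0,\pi/2])
\end{equation}
for every Borel set $B\subseteq\mathbb R$ and every $\varphi\in[0,\pi/2]$. Limits along subsequences also satisfy \eqref{condition}.
\end{theorem}

Both directions have quantitative forms. Let $W_1$ denote the Wasserstein distance. Let $N(d,\theta)$ be the maximum, over $A\in\mathcal A_d$, of the number of conjugate pairs of eigenvalues with $\delta(\lambda)<\theta$.

\begin{theorem}\label{realize}
There is an absolute constant $C$ such that, for every $\mu\in\mathcal K$ and $d\ge2$, some $A\in\mathcal A_d$ satisfies $W_1(\mu_A,\mu)\le C(\ln d/d)^{1/4}$.
\end{theorem}

\begin{theorem}\label{count}
For each $\theta\in(0,\pi/2]$,
\[
N(d,\theta)=\min\Bigl(\frac{2\theta}{\pi},\frac12\Bigr)\,d+O(\sqrt d\,\ln d)\qquad\text{as } d\to\infty.
\]
\end{theorem}

\begin{theorem}\label{band}
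For $A\in\mathcal A_d$, $0<a\le b$, $R>1$, and $\varphi\in[0,\pi/2]$,
\[
\sum_{a\le|\lambda|\le b}(\varphi-\delta(\lambda))_+\le\frac{\varphi^2}{\pi}\,\#\{\lambda:\ a/R\le|\lambda|\le bR\}+\frac{66\,d}{\ln R}.
\]
\end{theorem}

\begin{remark}
If $P$ is an irreducible nonnegative matrix with Perron root $\rho$, then $\rho I-P$ is diagonally similar to an element of $\mathcal A_d$, and every element of $\mathcal A_d$ has this form. Thus the theorems also describe the spectra of large nonnegative matrices, as seen from the Perron root. They do not solve the inverse eigenvalue problem for a fixed $d$, and Theorem~\ref{main} does not distinguish between moduli whose ratio is bounded.
\end{remark}

\section{Examples.} \label{examples}

\subsection{One cycle}

For the directed cycle with unit rates, the non-zero eigenvalues are $1-e^{2\pi ij/d}$, $1\le j<d$, and the damping angles are $\pi\min(j,d-j)/d$. The limit of $\mu_A$ is uniform on $[0,\pi/2]$. By Theorem~\ref{realize}, every distribution that is less spread out, in the sense of \eqref{quantile}, is a limit as well.

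\subsection{Finitely many rays}

Suppose that fractions $t_1,\dots,t_r$ of the eigenvalues are to have limiting angles $\delta_1<\dots<\delta_r$, and the remaining ones are to have limiting angle $\pi/2$. It is enough to check \eqref{quantile} at the break points, so this is possible if and only if
\[
t_1\delta_1+\dots+t_k\delta_k\ge\frac{\pi}{4}(t_1+\dots+t_k)^2,\qquad 1\le k\le r.
\]
In particular, the largest fraction of the spectrum that can approach an angle $\delta\le\pi/4$ is $4\delta/\pi$, whether or not $\pi/(2\delta)$ is an integer.

\subsection{Two time scales}

One can have half of the eigenvalues near the angle $\pi/8$ and half near the angle $\pi/2$. By Theorem~\ref{main}, the two halves may lie on the same time scale. However, they cannot lie on two different time scales, since the unit mass at $\pi/8$ does not belong to $\mathcal K$. This obstruction is not detected by \eqref{global}.

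\section{Phases of flow matrices.} \label{phases}

The argument in this section is due to \cite{BL}. We include it because an intermediate step, Lemma~\ref{phaselemma}, is needed below.

Let $X$ be a complex $n\times n$ matrix such that $\re X=(X+X^*)/2$ is positive definite, and let $\im X=(X-X^*)/(2i)$. The \emph{phases} $\psi_1(X)\ge\dots\ge\psi_n(X)$ are the arctangents of the eigenvalues of $(\re X)^{-1}\im X$ (see \cite{HS}, \cite{WCKQ}). By the Courant--Fischer theorem,
\begin{equation}\label{minmax}
\psi_j(X)=\max_{\dim V=j}\ \min_{0\ne\xi\in V}\arg(\xi^*X\xi).
\end{equation}
Thus the phases depend only on the form $\xi^*X\xi$ and not on the basis. If $X$ is real, they are symmetric about zero. We also have
\begin{equation}\label{sumphases}
\sum_j\psi_j(X)=\sum_j\arg\lambda_j(X).
\end{equation}
Indeed, along the path $\re X+is\im X$, $0\le s\le1$, both sides are continuous, both are arguments of the determinant, and both vanish at $s=0$.

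A real matrix $F$ will be called a \emph{flow matrix} if its row and column sums are zero and $w_{kl}=-F_{kl}\ge0$ for $k\ne l$. In this case $\re\xi^*F\xi=\frac12\sum_{k\ne l}w_{kl}|\xi_k-\xi_l|^2$. If $F$ is irreducible, this vanishes only for constant $\xi$.

We use the following theorem of Eremenko and Fryntov \cite{EF}: if $p$ is a polynomial of degree $n$ with nonnegative coefficients and $p(0)\ne0$, then
\begin{equation}\label{EFineq}
\sum_{p(z)=0}(\vartheta-|\arg z|)_+\le\frac{n\vartheta^2}{2\pi},\qquad 0\le\vartheta\le\pi.
\end{equation}

\begin{lemma}\label{phaselemma}
Let $S$ be a proper $n\times n$ principal submatrix of an irreducible flow matrix. Then $\re S$ is positive definite, and
\[
\sum_j(\psi_j(S)-\pi/2+\varphi)_+\le\frac{n\varphi^2}{2\pi},\qquad 0\le\varphi\le\pi/2.
\]
\end{lemma}

\proof
The first claim follows from the formula for $\re\xi^*F\xi$. The row sums of $zS+S^T$ and the negatives of its off-diagonal entries are affine functions of $z$ with nonnegative coefficients. By the matrix-tree theorem \cite{Ch}, $p(z)=\det(zS+S^T)$ has nonnegative coefficients. Its degree is $n$, and its roots are $-e^{-2i\psi_j(S)}$. It remains to apply \eqref{EFineq} with $\vartheta=2\varphi$ and use the symmetry of the phases.
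\qed
\\

Given $A\in\mathcal A_d$, let $(m_1,\dots,m_d)$ be the invariant distribution of the chain, and put
\[
\Pi=\mathrm{diag}(m_1,\dots,m_d),\qquad F=\Pi A,\qquad M=\Pi^{-1/2}F\,\Pi^{-1/2}.
\]
Then $F$ is an irreducible flow matrix, $M$ is similar to $A$, and $\re M\ge0$. The orthogonal complement of the kernel of $M$ is invariant. The form of $M$ on it is congruent to that of $F$ with one row and the corresponding column deleted. Restrict $M$ further to the invariant subspace corresponding to the eigenvalues with $\im\lambda>0$ and $\delta(\lambda)<\varphi$. Then \eqref{minmax}, \eqref{sumphases}, and Lemma~\ref{phaselemma} give \eqref{global}.

\section{Hierarchy of trace chains.} \label{hier}

We now order the states by repeatedly removing the fastest one. This is Gaussian elimination with diagonal pivoting (compare \cite{DK}). In probabilistic terms, each step replaces the chain by its trace on the remaining states, as in \cite{LX}.

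Put $F^{(1)}=F$. Suppose that $F^{(i)}$ is an irreducible flow matrix on the states $\{i,\dots,d\}$. Relabel these states so that
\[
\rho_i:=F^{(i)}_{ii}/m_i=\max_{k\ge i}F^{(i)}_{kk}/m_k.
\]
For $i<d$, define
\[
F^{(i+1)}_{kl}=F^{(i)}_{kl}-F^{(i)}_{ki}F^{(i)}_{il}/F^{(i)}_{ii},\qquad k,l>i.
\]
This is again an irreducible flow matrix, and its diagonal entries have not increased. Therefore, $\rho_1\ge\dots\ge\rho_{d-1}>\rho_d=0$.

Extend $F^{(i)}$ by zeros to a $d\times d$ matrix, and let $M^{(i)}=\Pi^{-1/2}F^{(i)}\Pi^{-1/2}$. For $i<d$, let $\ell_i$ and $u_i^T$ be the $i$th column and row of $M^{(i)}/\rho_i$. Let $\ell_d=u_d$ be the last coordinate vector. Then
\begin{equation}\label{LDU}
M^{(i)}=\sum_{k\ge i}\rho_k\ell_ku_k^T,\qquad M=\Lambda\,\mathrm{diag}(\rho_1,\dots,\rho_d)\,U.
\end{equation}
Here $\Lambda$ is the unit lower triangular matrix with columns $\ell_i$, and $U$ is the unit upper triangular matrix with rows $u_i^T$. All norms below are Euclidean.

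\begin{lemma}\label{norms}
We have $\|M^{(i)}\|\le2\rho_i$, $\|\ell_i\|^2\le2$, and $\|u_i\|^2\le2$.
\end{lemma}

\proof
On the states $\{i,\dots,d\}$, the matrix $\rho_i\Pi-F^{(i)}$ is nonnegative, and its $k$th row and column both have sum $\rho_im_k$. By the Cauchy--Schwarz inequality, $\|\rho_iI-M^{(i)}\|\le\rho_i$ on this subspace. This gives the first bound.

Next, let $i<d$ and $w_k=-F^{(i)}_{ki}$ for $k>i$. Then $w_k\le F^{(i)}_{kk}\le m_k\rho_i$ and $\sum_{k>i}w_k=m_i\rho_i$. Hence
\[
\|\ell_i\|^2=1+\sum_{k>i}\frac{w_k^2}{m_km_i\rho_i^2}\le2.
\]
The proof for $u_i$ is the same.
\qed
\\

The next lemma shows that the rates $\rho_i$ locate the time scales of the chain. Let $n(\sigma)$ be the number of eigenvalues of $A$, including zero, with $|\lambda|\le\sigma$. Let $\tilde n(\sigma)=\#\{i:\rho_i\le\sigma\}$.

\begin{lemma}\label{scales}
For $\sigma>0$ and $K>1$,
\[
\tilde n(\sigma)\le n(K\sigma)+\frac{2d}{\ln K},\qquad n(\sigma)\le\tilde n(K\sigma)+\frac{2d}{\ln K}.
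\]
\end{lemma}

\proof
We claim that
\begin{equation}\label{dets}
\prod_i\max(\sigma,\rho_i)\le\det(\sigma I+M)\le\prod_i(\sigma+2\rho_i).
\end{equation}
The principal minors of $M$ are nonnegative by the matrix-tree theorem, and the leading one of order $k$ equals $\rho_1\cdots\rho_k$. This gives the lower bound.

For the upper bound, note that $M$ has the same characteristic polynomial as $\mathrm{diag}(\rho_i)U\Lambda$. The principal minor of the latter matrix on a set $J$ is
\[
\det(u_i^T\ell_j)_{i,j\in J}\prod_{i\in J}\rho_i.
\]
By the Cauchy--Binet formula, the Cauchy--Schwarz and Hadamard inequalities, and Lemma~\ref{norms}, the determinant here is at most $2^{|J|}$ in absolute value. Summing over $J$ proves \eqref{dets}.

Put $f(\sigma)=\sum_\lambda\ln\max(\sigma,|\lambda|)$ and $\tilde f(\sigma)=\sum_i\ln\max(\sigma,\rho_i)$. Since $\re\lambda\ge0$, we have $\max(\sigma,|\lambda|)\le|\sigma+\lambda|\le2\max(\sigma,|\lambda|)$. So \eqref{dets} gives
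\[
-d\ln2\le f-\tilde f\le d\ln3.
\]
On the other hand,
\[
n(\sigma)\ln K\le f(K\sigma)-f(\sigma)\le n(K\sigma)\ln K,
\]
and the same holds for $\tilde n$ and $\tilde f$. The lemma follows since $\ln6<2$.
\qed

\section{Localization to a range of time scales.} \label{local}

In this section, we prove Theorem~\ref{band}. Let $\varepsilon=R^{-1/6}$. We may assume that $\varepsilon\le1/10$, since otherwise $66/\ln R>\pi/2$ and there is nothing to prove. Put $a'=\varepsilon a$ and $b'=b/\varepsilon$. Divide the states into three consecutive groups,
\[
J_1=\{i:\rho_i>b'/\varepsilon^4\},\quad
J_2=\{i:\varepsilon^2a'<\rho_i\le b'/\varepsilon^4\},\quad
J_3=\{i:\rho_i\le\varepsilon^2a'\}.
\]
Note that $d\in J_3$. By Lemma~\ref{scales} with $K=1/\varepsilon$,
\begin{equation}\label{sizeJ}
|J_2|\le\#\{\lambda:\ a/R\le|\lambda|\le bR\}+\frac{4d}{\ln(1/\varepsilon)}.
\end{equation}

For $\xi\in\mathbb C^d$, let $\eta=U\xi$. Write $\xi=\xi^1+\xi^2+\xi^3$, where $U\xi^k$ equals $\eta$ on $J_k$ and is zero elsewhere. By \eqref{LDU}, $\xi^k$ is supported on $\bigcup_{l\le k}J_l$, while $M\xi^k$ is supported on $\bigcup_{l\ge k}J_l$. Define
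\[
E=\xi^*M\xi,\qquad E_k=(\xi^k)^*M\xi^k,\qquad P=a'\|\xi\|^2+\|M\xi\|^2/b'.
\]
Let $S$ be the $J_2\times J_2$ block of $M^{(i)}$ with $i=\min J_2$, and let $\zeta$ be the restriction of $\xi^2$ to $J_2$. Then
\begin{equation}\label{middle}
E_2=\zeta^*S\zeta.
\end{equation}
The matrix $S$ is diagonally congruent to a proper principal submatrix of $F^{(i)}$, so Lemma~\ref{phaselemma} applies to it with $n=|J_2|$. (If $J_2$ is empty, then $E_2=0$ and there are no phases.)

We will compare $E_2$ with the form
\[
\tilde E=\xi^*(I+M/b')^*(M+a'I)\xi=E+P+(a'/b')\overline E,
\]
whose real part is positive for $\xi\ne0$.

\begin{lemma}\label{compare}
There is a subspace $\mathcal W\subseteq\mathbb C^d$ of codimension $c\le d/\ln(1/\varepsilon)$ with the following property: if $0\ne\xi\in\mathcal W$ and $\arg\tilde E>8\varepsilon$, then $E_2\ne0$ and $\arg E_2\ge\arg\tilde E-8\varepsilon$.
\end{lemma}

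\proof
Let $i=\min J_3$. Then $E_3=\xi^*M^{(i)}\xi$, so $|E_3|\le2\varepsilon^2a'\|\xi\|^2$ by Lemma~\ref{norms}.

To estimate $E_1$, let $\Lambda_1$ and $U_1$ be the $J_1\times J_1$ blocks of $\Lambda$ and $U$, and let $j=|J_1|$. Each block has determinant one, and the squares of its singular values add up to at most $2j$. If $k$ of its singular values are smaller than $\varepsilon$, then $k<j$ and
\[
1\le\varepsilon^{2k}\Bigl(\frac{2j}{j-k}\Bigr)^{j-k}\le\varepsilon^{2k}e^{j}.
\]
Thus $k\le j/(2\ln(1/\varepsilon))$. Let $y$ and $\eta_1$ be the restrictions of $M\xi$ and $\eta$ to $J_1$. They depend linearly on $\xi$. So there is a subspace $\mathcal W$ of the required codimension on which
\[
\|\Lambda_1^{-1}y\|\le\|y\|/\varepsilon,\qquad\|U_1^{-1}\eta_1\|\le\|\eta_1\|/\varepsilon.
\]
By \eqref{LDU}, $\Lambda_1^{-1}y=(\rho_i\eta_i)_{i\in J_1}$ and $E_1=(U_1^{-1}\eta_1)^*y$. Hence, on $\mathcal W$, we have $\|\eta_1\|\le\varepsilon^3\|y\|/b'$ and $|E_1|\le\varepsilon^2\|y\|^2/b'$. Altogether,
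\[
|E_1|+|E_3|\le2\varepsilon^2P\qquad\text{on }\mathcal W.
\]

If $k<l$, then $(\xi^k)^*M\xi^l=0$ since the supports are disjoint. Therefore, by the Cauchy--Schwarz inequality for $\re M\ge0$,
\[
|(\xi^l)^*M\xi^k|=2|(\xi^l)^*(\re M)\xi^k|\le2\sqrt{|E_k||E_l|}.
\]
It follows that $|E-E_2|\le4\varepsilon^2P+4\varepsilon\sqrt{|E_2|P}$ on $\mathcal W$. Since $\re E_2\ge0$, both $|E_2|$ and $P$ are at most $|E_2+P|$. Using $a'/b'\le\varepsilon^2$ and $\varepsilon\le1/10$, we obtain
\[
|\tilde E-(E_2+P)|\le5\varepsilon|E_2+P|.
\]
So $\arg(E_2+P)\ge\arg\tilde E-8\varepsilon$. If the right-hand side is positive, then $E_2\ne0$ and $\arg E_2\ge\arg(E_2+P)$.
\qed
\\

Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues with $\im\lambda>0$, $a\le|\lambda|\le b$, and $\delta(\lambda)<\varphi$. Let $T$ be the restriction of $M$ to the corresponding invariant subspace $\mathcal V$. On $\mathcal V$, the form $\tilde E$ is congruent to the form of $(T+a'I)(I+T/b')^{-1}$. Denote its phases by $\tilde\psi_1\ge\dots\ge\tilde\psi_k$. By \eqref{sumphases}, and since $|a'/\lambda_j|\le\varepsilon$ and $|\lambda_j/b'|\le\varepsilon$,
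\begin{equation}\label{lower}
\sum_{j\le k}\tilde\psi_j=\sum_{j\le k}\arg\frac{\lambda_j+a'}{1+\lambda_j/b'}\ge\sum_{j\le k}\arg\lambda_j-\pi\varepsilon k.
\end{equation}

Suppose that $j>c$ and $\tilde\psi_j>8\varepsilon$. By \eqref{minmax}, there is a subspace of $\mathcal V\cap\mathcal W$ of dimension $j-c$ on which $\arg\tilde E\ge\tilde\psi_j$. By Lemma~\ref{compare} and \eqref{middle}, the linear map $\xi\mapsto\zeta$ is injective on this subspace, and
\[
\psi_{j-c}(S)\ge\tilde\psi_j-8\varepsilon.
\]
For $j\le c$, we just use $\tilde\psi_j<\pi/2$. Lemma~\ref{phaselemma} now gives
\[
\sum_{j\le k}(\tilde\psi_j-\pi/2+\varphi)\le\frac{\pi c}{2}+8\varepsilon k+\frac{|J_2|\varphi^2}{2\pi}.
\]
We combine this with \eqref{lower} and include the conjugate eigenvalues. Since $2k\le d$,
\[
\sum_{a\le|\lambda|\le b}(\varphi-\delta(\lambda))_+\le\frac{\varphi^2}{\pi}|J_2|+\pi c+(8+\pi)\varepsilon d.
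\]
Finally, use \eqref{sizeJ} and $\varepsilon\ln(1/\varepsilon)\le1/e$. The total error is at most
\[
\Bigl(2\pi+\frac{8+\pi}{e}\Bigr)\frac{d}{\ln(1/\varepsilon)}\le\frac{66\,d}{\ln R}.
\]
This proves Theorem~\ref{band}.
\qed

\section{Chains with prescribed damping angles.} \label{construction}

The goal of this section is the following statement.

\begin{proposition}\label{prop}
There are absolute constants $h_0,C>0$ with the following property. Let $0<h\le h_0$, $r\ge1$, $0<\beta<\pi/r$, and $0=\delta_0<\delta_1<\dots<\delta_r<\delta_{r+1}=\pi/2$. Assume that

{\rm (a)} $\beta(\delta_{k+1}-\delta_k)\ge10h$ for $0\le k\le r$, and $(\pi-r\beta)(\pi/2-\delta_r)\ge10h$;

{\rm (b)} $H_k:=\beta(\delta_1+\dots+\delta_k)\ge k^2\beta^2/4+3h\ln(1/h)$ for $1\le k\le r$.

\noindent Then, for each $d\ge2$, there is $A\in\mathcal A_d$ that has, for every $1\le k\le r$, at least
\[
\frac{\beta d}{2\pi}-\frac{C\beta\ln(1/h)}{h}
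\]
conjugate pairs of eigenvalues with $|\delta(\lambda)-\delta_k|\le h/\beta$.
\end{proposition}

Throughout this section, $h$ is sufficiently small, $q=e^{-h}$, $H_0=0$, and $(x)_\infty=\prod_{j\ge0}(1-xq^j)$. Assumption (a) implies that $\pi\beta\ge20h$, and so $r\le1/(2h)$.

We need three classical identities. The first two are Jacobi's triple product and the Poisson summation formula:
\begin{equation}\label{theta}
\begin{aligned}
\Theta(w)&:=(q)_\infty(-q^{1/2}e^{w})_\infty(-q^{1/2}e^{-w})_\infty\\
&=\sum_{j\in\mathbb Z}q^{j^2/2}e^{jw}=\sqrt{2\pi/h}\,\sum_{l\in\mathbb Z}e^{(w+2\pi il)^2/(2h)}.
\end{aligned}
\end{equation}
If $|\im w|\le\pi$, then the moduli of the terms in the last sum add up to at most three times the modulus of the term with $l=0$.

For non-real $z$, let $\Phi_j(z)=\prod_{i\le j}(1+zq^{-i})^{-1}$, where $i$ runs over all integers not exceeding $j$. The third identity is Ramanujan's ${}_1\psi_1$ summation with the lower parameter equal to zero (\cite[Section 5.2]{GR}):
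\begin{equation}\label{ramanujan}
\sum_{j\in\mathbb Z}t^{-j}\Phi_j(z)=\frac{(q)_\infty(-zt)_\infty(-q/(zt))_\infty}{(t)_\infty(-z)_\infty(-q/z)_\infty},\qquad0<|t|<1.
\end{equation}

\subsection{The chain}

Let $p(\alpha)=(q^{1/2}e^{-i\alpha})_\infty$. For $0\le k\le r$, put
\[
c_k=\frac{p(k\beta)}{p(0)}\exp\Bigl(-\frac{H_k+\pi k\beta/2-k^2\beta^2/2}{h}\Bigr),\qquad c_{-k}=\overline{c_k}.
\]
Thus $c_0=1$. Since $|p(\alpha)|^2=\Theta(i(\alpha-\pi))/(q)_\infty$, formula \eqref{theta} gives
\[
|p(\alpha)|/p(0)\le2\exp\bigl((\pi\alpha/2-\alpha^2/4)/h\bigr),\qquad0\le\alpha\le\pi.
\]
By assumption (b),
\[
|c_k|\le2\exp\bigl(-(H_k-k^2\beta^2/4)/h\bigr)\le2h^3,\qquad1\le k\le r.
\]
Hence $\sum_{k\ne0}|c_k|\le h/5$. It follows that the sequence
\[
V_j=q^{j/2}\sum_{|k|\le r}c_ke^{ik\beta j},\qquad j\in\mathbb Z,
\]
is positive and strictly decreasing, and that $V_j\le2q^{j/2}$.

Consider the chain on $\{0,\dots,d-1\}$ with the following transitions. From a state $j<d-1$, it jumps to $j+1$ at rate $q^jV_{j+1}/V_j$ and to $0$ at rate $q^j(1-V_{j+1}/V_j)$. The jump from $0$ to itself is ignored. From the state $d-1$, it jumps to $0$ at rate $q^{d-1}$. This chain is irreducible; let $-A$ be its generator.

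For non-real $z$, consider the row vector with entries $v_j=V_jq^{-j}\Phi_j(z)$, $0\le j<d$. It satisfies
\[
(z+q^j)v_j=q^{j-1}(V_j/V_{j-1})v_{j-1},\qquad1\le j<d.
\]
These are the equations $(-vA)_j=zv_j$ for $j\ge1$. The entries of $vA$ add up to zero, so the equation for $j=0$ also holds if $\sum_jv_j=0$. Therefore, $-z$ is an eigenvalue of $A$ whenever $z$ is a non-real zero of
\[
G_d(z)=\sum_{j=0}^{d-1}V_jq^{-j}\Phi_j(z).
\]

\subsection{Approximation by an exponential sum}

We use the coordinates
\[
z=e^w,\qquad w=x+i(\pi/2+\delta),\qquad\omega=-iw-\pi/2=\delta-ix,
\]
where $0<\delta<\pi/2$. Thus $\delta$ is the damping angle of $-z$. Let
\[
T_k=\exp\bigl((k\beta\omega-H_k)/h\bigr),\qquad
\Gamma=\frac{(q)_\infty\sqrt{2\pi/h}\ e^{w^2/(2h)}}{p(0)\,\Theta(w+h/2)}.
\]
The function $\Gamma$ is holomorphic and non-zero in this strip. Since $p(0)\le(q)_\infty$, formula \eqref{theta} gives
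\begin{equation}\label{gamma}
|\Gamma|\ge e^{-x/2}/4.
\end{equation}

\begin{lemma}\label{approx}
Suppose that $0<\delta\le\delta_r+h/\beta$ and $18-dh\le x\le3\ln h$. Then
\[
\Bigl|\frac{G_d}{\Gamma}-\sum_{k=0}^rT_k\Bigr|\le\frac1{50}\sum_{k=0}^r|T_k|.
\]
\end{lemma}

\proof
Let $G$ be defined in the same way as $G_d$, but with the sum taken over all $j\in\mathbb Z$. Apply \eqref{ramanujan} with $t=q^{1/2}e^{-ik\beta}$, and then \eqref{theta}:
\[
G=\frac{(q)_\infty}{\Theta(w+h/2)}\sum_{|k|\le r}\frac{c_k\,\Theta(w-ik\beta)}{p(k\beta)}
=\Gamma\sum_{k=0}^rT_k\sum_{s\in\pm k\beta+2\pi\mathbb Z}e^{(g(s)-g(k\beta))/h}.
\]
Here $g(s)=s(\omega+\pi/2)-s^2/2$, and the inner sum is over a set, so that each $s$ is counted once. The term with $s=k\beta$ equals one.

All the other values of $s$ satisfy $s\ge s_+$ or $s\le s_-$, where $s_+=2\pi-k\beta$, $s_-=-k\beta$ for $k\ge1$, and $s_-=-2\pi$ for $k=0$. By (a),
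\[
\re\bigl(g(s_+)-g(k\beta)\bigr)=-2(\pi-k\beta)(\pi/2-\delta)\le-18h,
\]
\[
\re\bigl(g(s_-)-g(k\beta)\bigr)\le-\pi\beta\le-20h.
\]
The maximum of $\re g$ is attained at $\pi/2+\delta\in(s_-,s_+)$. Hence $\re g(s_\pm\pm u)\le\re g(s_\pm)-u^2/2$ for $u\ge0$. On each side, the values of $s$ form at most two progressions with difference $2\pi$. So the inner sum differs from one by at most $3(e^{-18}+e^{-20})<1/100$.

Since $T_0=1$, it remains to show that $|G-G_d|\le|\Gamma|/100$. For $j<0$, we have $|\Phi_j|\le\exp(2|z|/h)\le2$, because $|z|\le h^3$. By \eqref{gamma}, the terms with $j<0$ contribute at most
\[
4\sum_{j<0}q^{-j/2}\le8/h\le32\sqrt h\,|\Gamma|.
\]

For the terms with $j\ge d$, let $y_i=x+ih$ for integer $i$, so that $|zq^{-i}|=e^{y_i}$. There are at most two indices with $|y_i|<h$. For them, $|1+zq^{-i}|\ge\cos\delta\ge h/2$, since $\pi/2-\delta\ge9h/\beta>h$. For the other indices, $|1+zq^{-i}|\ge1-e^{-|y_i|}$. Thus the product of all the factors $|1+zq^{-i}|$ that are smaller than one is at least
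\[
(h/2)^2\exp\Bigl(\frac2h\int_0^\infty\ln(1-e^{-y})\,dy\Bigr)\ge e^{-6/h}.
\]
Each factor with $y_i\ge2$ exceeds $e$. Consequently, $|\Phi_j|\le e^{(8-y_j)/h}$ when $y_j\ge2$. As $y_d\ge18$, the terms with $j\ge d$ contribute at most
\[
2e^{-x/2}\sum_{j\ge d}e^{y_j/2+(8-y_j)/h}\le6e^{-x/2}e^{-1/h}\le24e^{-1/h}|\Gamma|.
\]
The sum of the two contributions is less than $|\Gamma|/100$ for small $h$.
\qed

\subsection{Proof of Proposition \ref{prop}}

Fix $1\le k\le r$. In the $\omega$-plane, consider the closed discs of radius $h/\beta$ centered at
\[
\delta_k+(2j+1)\pi ih/\beta,\qquad j\in\mathbb Z,
\]
on which $18-dh\le x\le3\ln h$. By (a), they lie in the region of Lemma~\ref{approx}. Their number is at least $\beta d/(2\pi)-C\beta\ln(1/h)/h$.

Observe that $T_l/T_{l-1}=e^{\beta(\omega-\delta_l)/h}$. On each disc, $|T_k|\le e|T_{k-1}|$. By (a), we also have $|T_l/T_{l-1}|\le e^{-9}$ for $l>k$ and $|T_{l-1}/T_l|\le e^{-9}$ for $l<k$. Therefore,
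\[
\sum_{l\ne k-1,k}|T_l|\le\frac{|T_{k-1}|}{1000},\qquad\sum_l|T_l|\le4|T_{k-1}|.
\]
Lemma~\ref{approx} now gives
\[
\Bigl|\frac{G_d}{\Gamma T_{k-1}}-\bigl(1+e^{\beta(\omega-\delta_k)/h}\bigr)\Bigr|\le\frac1{10}.
\]
The function in parentheses vanishes at the center of the disc, and its modulus is at least $1-1/e$ on the boundary. By Rouch\'e's theorem, $G_d$ has a zero in each disc. The discs are disjoint, also for different $k$, and $\omega\mapsto z$ is injective on the strip. So these zeros give distinct conjugate pairs of eigenvalues, with the required damping angles.
\qed

\section{Proofs of Theorems \ref{main}--\ref{count}.} \label{final}

\subsubsection*{Proof of Theorem \ref{count}.}

Let $\theta'=\min(\theta,\pi/4)$. For $\theta\le\pi/4$, inequality \eqref{global} with $\varphi=2\theta$ gives $N(d,\theta)\le2\theta(d-1)/\pi$. For larger $\theta$, we have $N(d,\theta)\le(d-1)/2$.

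For the lower bound, let $h=d^{-1/2}$ and $\kappa=h\ln(1/h)$, and take
\[
r=1,\qquad\delta_1=\theta'-\kappa,\qquad\beta=4\theta'-(4+8/\theta')\kappa.
\]
For large $d$, we have $\pi-\beta\ge4\kappa$, so assumption (a) holds. Also, $\beta\delta_1-\beta^2/4=2\beta\kappa/\theta'\ge3\kappa$, which is (b). Finally, $\delta_1+h/\beta<\theta$. By Proposition~\ref{prop},
\[
N(d,\theta)\ge\frac{\beta d}{2\pi}-\frac{C\beta\ln(1/h)}{h}=\frac{2\theta'd}{\pi}-O(\sqrt d\ln d).
\]
\qed

\subsubsection*{Proof of Theorem \ref{realize}.}

We may assume that $d$ exceeds an absolute constant. Let $D$ be the quantile function of $\mu$, and put
\[
r=\lfloor(d/\ln d)^{1/4}\rfloor,\qquad\beta=\frac{\pi}{r+1},\qquad h=\frac1{40r^3},
\]
\[
D_r(t)=\Bigl(1-\frac1r\Bigr)D(t)+\frac1r\Bigl(\frac\pi4+\frac{\pi t}8\Bigr).
\]
For $1\le k\le r$, let $\delta_k$ be the average of $D_r$ over $[(k-1)/(r+1),k/(r+1)]$. All the gaps $\delta_{k+1}-\delta_k$, $0\le k\le r$, are at least $\pi/(8r(r+1))$, and $\pi-r\beta=\beta$. This gives (a). With $t=k/(r+1)$, inequality \eqref{quantile} gives
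\[
H_k=\pi\int_0^tD_r(u)\,du\ge\frac{\pi^2t^2}{4}+\frac{\pi^2t}{16r}\ge\frac{k^2\beta^2}{4}+\frac{\pi^2}{16r(r+1)}.
\]
So (b) holds for large $r$.

The chain provided by Proposition~\ref{prop} has, for each $k$, at least $d/(r+1)-O(r^2\ln r)$ eigenvalues with damping angles within $h/\beta\le1/r$ of $\delta_k$. These sets of eigenvalues are disjoint. Since $D_r$ is monotone and $|D_r-D|\le\pi/(2r)$, the uniform distribution on $\{\delta_1,\dots,\delta_r\}$ is at distance $O(1/r)$ from $\mu$. Therefore,
\[
W_1(\mu_A,\mu)=O\Bigl(\frac1r+\frac{r^3\ln r}{d}\Bigr)=O\bigl((\ln d/d)^{1/4}\bigr),
\]
with absolute constants.
\qed

\subsubsection*{Proof of Theorem \ref{main}.}

Suppose that $\nu_{A_d,L_d}\to\nu$ along a subsequence. For $x<y$ and $\gamma>0$, apply Theorem~\ref{band} with $a=e^{xL_d}$, $b=e^{yL_d}$, and $R=e^{\gamma L_d}$. After dividing by $d-1$ and passing to the limit, we obtain
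\[
\int_{(x,y)\times[0,\pi/2]}(\varphi-\delta)_+\,d\nu\le\frac{\varphi^2}{\pi}\,\nu([x-\gamma,y+\gamma]\times[0,\pi/2]).
\]
Exhausting an open interval from the inside, we get \eqref{condition} for open intervals, and hence for open sets. It extends to Borel sets by outer regularity.

Conversely, assume \eqref{condition} and fix $\gamma>0$. Partition $\mathbb R$ into finitely many sets $B_1,\dots,B_J$: intervals of length at most $\gamma$, and one more set over which $\nu$ has mass at most $\gamma$. Let $p_j=\nu(B_j\times[0,\pi/2])$, and discard the sets with $p_j=0$. Choose $x_j\in B_j$, and let $\mu_j$ be the conditional distribution of $\delta$ over $B_j$. By \eqref{condition}, $\mu_j\in\mathcal K$. By Theorem~\ref{realize}, there are $n\ge1/\gamma$ and $A^j\in\mathcal A_n$ such that $W_1(\mu_{A^j},\mu_j)\le\gamma$ for all $j$.

For large $d$, form a block diagonal $d\times d$ matrix $A'$ from $\lfloor p_jd/n\rfloor$ copies of $e^{x_jL_d}A^j$ for each $j$, together with at most $Jn$ zero blocks of size one. To make the chain irreducible, put
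\[
A_d=A'+\tau(I-d^{-1}\mathbf 1\mathbf 1^T),
\]
where $\tau$ is $1/d$ times the smallest modulus of a non-zero eigenvalue of $A'$. Then $A_d\in\mathcal A_d$. On the quotient by the constant vectors, $A_d$ acts as $A'+\tau I$. So its non-zero eigenvalues are obtained from the eigenvalues of $A'$ by removing one zero and adding $\tau$ to the others.

At most $d/n+Jn$ of them come from zero eigenvalues of $A'$. Each of the rest has the form $e^{x_jL_d}\lambda(1+O(1/d))$, where $\lambda$ is a non-zero eigenvalue of $A^j$. Since the matrices $A^j$ are fixed and $L_d\to\infty$, the corresponding point of $\mathbb R\times[0,\pi/2]$ is $(x_j,\delta(\lambda))+o(1)$. Hence the upper limit of the bounded Lipschitz distance between $\nu_{A_d,L_d}$ and $\nu$ is at most an absolute constant times $\gamma$. Letting $\gamma$ tend to zero sufficiently slowly with $d$, we obtain the required sequence.
\qed

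\end{document}
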